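\documentclass{amsart}
\usepackage{amssymb}

\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\bA{{\mathbb A}}
\def\cE{{\mathcal E}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}
\def\d{\delta}
\def\e{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Arithmetic Chebotarev theorem]
{A Chebotarev theorem in arithmetic differential geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11A07, 11J91, 12H25, 14F30, 53B20}

\begin{abstract}
In Buium's arithmetic differential geometry the values of the basic
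invariants, curvature among them, are built from Fermat quotients and
Frobenius matrices. Whether such a value is non-zero modulo $p$, for a
fixed integer argument and growing $p$, is a question of Wieferich type. We
prove that, on average over the argument, these values satisfy no algebraic
relation of bounded degree, even one whose coefficients depend arbitrarily
on $p$. More precisely, an integer vector, its Fermat quotients, and the
divided Frobenius matrix of the corresponding fiber of a family with full
symplectic monodromy are jointly equidistributed in the Zariski topology.
The primes tend to infinity before the integer vector does. The proof rests
on a Chebotarev theorem for monodromy groups of linear differential
equations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aim of the paper}
This paper studies the values taken by arithmetic differential invariants at
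fixed integers, modulo primes that are arbitrarily large compared with those
integers.

The motivation comes from Buium's program \cite{book,foundations}, in which
the Fermat quotient $\d_pa=(a-a^p)/p$ serves as the derivative of $a\in\bZ$
in the direction $p$. In \cite{LC} he attaches a Levi-Civita connection to a
symmetric integral matrix $q$ and shows that its Riemann tensor at the
identity is, modulo $p$,
\begin{equation}\label{riem}
R_{ijmk}=\tfrac12(\d_pq_{jk}+\d_pq_{im}-\d_pq_{ik}-\d_pq_{jm}).
\end{equation}
To learn from this that $q$ is curved one has to know that the right hand
side is non-zero. For conformal metrics this is taken as a hypothesis in
\cite[Remark 3.8]{LC}. The same difficulty arises for the arithmetic
Kodaira--Spencer class and the Hasse--Witt matrix of an abelian variety over
$\bQ$. One expects such quantities to satisfy, as $p$ varies, only the
relations that geometry imposes; cf.\ Rosen's analogue of the period
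conjecture \cite{Rosen}.

Little of this expectation is established in the literature. That
$\d_pa\not\equiv0$ mod $p$ for infinitely many $p$, when $a\geq2$, follows
from the $abc$ conjecture \cite{Silverman}. For $a=2$ it was proved recently
by Bachmann \cite{Bachmann}, using a method of Matsusaka \cite{Matsusaka},
and a positive proportion of primes is obtained in \cite{third}. For every
$a\geq2$, Jaswal \cite{Jaswal} bounds the $p$-adic valuation of $\d_pa$ on
average over $p$. For Hasse--Witt invariants see \cite{Sawin} on abelian
surfaces and \cite{Delta} on Ramanujan's $\Delta$. There are also
counting results, such as \cite{DW}, which average over a box of parameters
that is large compared with the primes. These give no information about
infinitely many primes for a single value of the parameter.

We average in the opposite order, and treat all relations of bounded degree
by one argument. As in \cite{Matsusaka,Bachmann,Jaswal}, we compare the size
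of one non-zero integer determinant with its loss of rank modulo many
primes. In those papers the comparison turns on numerical constants, or on a
large valuation. Here we apply it to the tensor product of many translates
of a differential system, which makes the ratio of divisibility to size as
large as we please. The determinant is an interpolation determinant in the
sense of Laurent \cite{Laurent}, and it is shown to be non-zero by a
Wronskian argument of Shidlovskii's type, cf.\ \cite{BB}. The combination of
tensor products, semistability and the law of large numbers is modeled on
Faltings--W\"ustholz \cite{FW}.

\subsection{Organization of the paper}
In Section 2 we state the equidistribution theorem and derive its
consequences. In Section 3 we state the results on differential systems on
which it depends. The proofs are in Section 4. Section 5 is an Appendix on
the classical counterparts of these results, and is not used in the proofs.

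\subsection{Main results}
We prove:

1) The joint Zariski equidistribution of integer vectors, their Fermat
quotients, and divided Frobenius matrices; cf.\ Theorem \ref{main}.

2) As consequences, genericity statements for first order arithmetic
differential equations, for the Levi-Civita curvature, and for abelian
varieties; cf.\ Corollaries \ref{ade}, \ref{curv}, \ref{abel}.

3) A Chebotarev inequality and a Chebotarev theorem for the values at
integers of solutions modulo $p$ of linear differential systems; cf.\
Theorems \ref{ineq} and \ref{cheb}.

All of these are statements on average. They decide nothing about a
prescribed integer, and the exceptional set depends on the relation being
tested. For an individual integer they give a set of primes of upper density
close to $1$, and not a natural density.

\subsection{General conventions and notation}
The letter $p$ denotes a prime and $\pi(Y)$ is the number of $p\leq Y$. For
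$a\in\bZ^n$ we put $|a|=\max|a_i|$ and apply $\d_p$ to each coordinate. A
closed subvariety of $\bA^R_{\bQ}$ is reduced modulo $p$ through its closure
in $\bA^R_{\bZ}$. We use without comment that finitely many polynomial
identities, or inclusions of constructible sets, that hold over $\bQ$ also
hold modulo all large $p$.

\section{Values at integer points}

\subsection{Zariski equidistribution}

\begin{definition}
A set $\cE$ of pairs $(a,p)$, with $a\in\bZ^n$, is {\it negligible} if
$$
\lim_{X\to\infty}\ \limsup_{Y\to\infty}\
\frac{\#\{(a,p)\in\cE:\ |a|\leq X,\ p\leq Y\}}{(2X+1)^n\,\pi(Y)}=0.
$$
Let $\cV$ be a geometrically irreducible closed subvariety of an affine
space over $\bQ$. Points $\xi(a,p)\in\cV(\bF_p)$, defined outside a
negligible set, are {\it Zariski equidistributed} in $\cV$ if
$$\{(a,p):\ F_p(\xi(a,p))=0\}$$
is negligible for every sequence of polynomials $F_p$ over $\bF_p$, of
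bounded degree, such that $F_p$ does not vanish identically on
$\cV(\overline{\bF}_p)$.
\end{definition}

\begin{remark}\label{indiv}
Let $\cE$ be negligible and $\e>0$. A sum of lower limits is at most the
upper limit of the sum. So, by Markov's inequality, for all $a$ in a subset
of $\bZ^n$ of density $1$, the primes $p$ with $(a,p)\notin\cE$ have upper
density at least $1-\e$. Note also that dominant morphisms preserve Zariski
equidistribution.
\end{remark}

\subsection{Divided Frobenius matrices}
Let $z=(z_1,\dots,z_n)$, let $0\neq T\in\bZ[z]$, and let $\cX$ be a smooth
projective scheme over $S=Spec\ \bZ[z,1/T]$. Fix an odd integer $w\geq1$ and
let $V$ be the primitive part of $H^w_{dR}(\cX/S)$. It carries the
Gauss--Manin connection $\nabla$, the Hodge filtration $Fil^i$, and an
alternating form. After replacing $T$ by a multiple, these data commute with
base change and $V$ has a symplectic basis $v_1,\dots,v_{2g}$ with weights
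$w\geq w_1\geq\dots\geq w_{2g}\geq0$ such that $Fil^i$ is spanned by the
$v_j$ with $w_j\geq i$, and $\langle v_i,v_j\rangle=0$ unless $w_i+w_j=w$.

Let $a\in\bZ^n$, and let $p>w$ not divide $T(a)$. The crystalline Frobenius
$\phi$ acts on $V_a\otimes\bZ_p$ and multiplies the form by $p^w$. By
Mazur's theorem \cite{Mazur}, $\phi(Fil^i)$ is divisible by $p^i$.

\begin{definition}
The {\it divided Frobenius matrix} $\Phi(a,p)\in Sp_{2g}(\bF_p)$ is the
matrix whose $j$-th column gives $p^{-w_j}\phi(v_j)$ modulo $p$.
\end{definition}

Here is the main result. The case $g=0$ is allowed.

\begin{theorem}\label{main}
Assume that the monodromy group of $V$ on $S(\bC)$ is Zariski dense in
$Sp_{2g}$. Then the points
$$(a,\ \d_pa,\ \Phi(a,p))\quad\text{mod } p$$
are Zariski equidistributed in $\bA^n\times\bA^n\times Sp_{2g}$.
\end{theorem}

The hypothesis holds for the family of hyperelliptic curves
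$y^2=x^{2g+1}+z_1x^{2g-1}+\dots+z_{2g}$ \cite{ACampo}, and for the family of
all smooth hypersurfaces of a given degree and odd dimension $w$
\cite{Deligne}.

\subsection{Consequences}
For $g=0$ the theorem says that integers rarely satisfy an arithmetic
differential equation of order one.

\begin{corollary}\label{ade}
Let $F_p\in\bF_p[z,z']$ be non-zero polynomials of bounded degree. Then the
pairs $(a,p)$ with $F_p(a,\d_pa)=0$ form a negligible set.
\end{corollary}

Next let $q$ run through the symmetric integral $r\times r$ matrices,
$r\geq2$. For $p\nmid2\det q$ consider the vertical Levi-Civita connection
of \cite{LC} over $\bQ$. Let $R_{ijmk}\in\bF_p$ be the value at the identity
of its Riemann tensor modulo $p$, and let
$R_{ik}=\sum_{j,m}q^{jm}R_{jimk}$ be the value of its Ricci tensor.

\begin{corollary}\label{curv}
The points $(q,(R_{ijij})_{i<j})$ are Zariski equidistributed in
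$\bA^{r(r+1)/2}\times\bA^{r(r-1)/2}$. Outside a negligible set of pairs
$(q,p)$, all the $R_{ijij}$ with $i<j$ are non-zero and, if $r\geq3$, the
Ricci tensor is not a multiple of $q$.
\end{corollary}

{\it Proof}. Formula \eqref{riem} is \cite[Corollary 3.4]{LC}. It gives
$2R_{ijij}=\d_pq_{ii}+\d_pq_{jj}-2\d_pq_{ij}$, and these linear forms in
$\d_pq$ are independent. For the last assertion, view
$\det(q)(q_{11}R_{23}-q_{23}R_{11})$ as a polynomial in $(q,\d_pq)$. Its
value at $(1,\mathrm{diag}(1,0,\dots,0))$ is $1/2$, so it is non-zero. Now
apply Corollary \ref{ade}. \qed

\medskip

Finally let $\cX$ be an abelian scheme of dimension $g\geq1$, let $w=1$, and
split $\Phi$ into $g\times g$ blocks $\Phi_{ij}$. Then $\Phi_{22}$ is the
Hasse--Witt matrix. The block $\Phi_{21}$ measures the failure of $\phi$ to
preserve $Fil^1$ modulo $p^2$. It is the arithmetic Kodaira--Spencer matrix.

\begin{corollary}\label{abel}
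Under the hypothesis of Theorem \ref{main}:

1) Outside a negligible set, $\Phi_{21}(a,p)$ is invertible. In particular
Frobenius does not lift to $\cX_a\otimes\bZ/p^2$.

2) Write the characteristic polynomial of Frobenius of $\cX_a\otimes\bF_p$
as $x^{2g}+\alpha_1x^{2g-1}+\cdots$. Then
$(a,\d_pa,\alpha_1,\dots,\alpha_g)$ mod $p$ is Zariski equidistributed in
$\bA^{2n+g}$. In particular, for any residues $\lambda_p\in\bF_p$, outside a
negligible set the reduction is ordinary and
$\#\cX_a(\bF_p)\not\equiv\lambda_p$ mod $p$.
\end{corollary}

{\it Proof}. The function $\det\Phi_{21}$ is not identically zero on
$Sp_{2g}$. A Frobenius lift modulo $p^2$ would induce $\phi$ and preserve
$Fil^1$, which forces $\Phi_{21}=0$. For 2), the characteristic polynomial
is congruent to $x^g\det(x-\Phi_{22})$, and the resulting morphism
$Sp_{2g}\to\bA^g$ is dominant. The reduction is ordinary when
$p\nmid\alpha_g$, and $\#\cX_a(\bF_p)\equiv1+\alpha_1+\dots+\alpha_g$. \qed

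\section{Differential systems modulo $p$}

\subsection{Admissible systems}
Consider a system $y'=Ay$ with $A\in\mathfrak{gl}_R(\bQ(x))$. At an integer
$k$ that is not a pole of $A$, let $U_k(t)\in GL_R(\bQ[[t]])$ be the
fundamental matrix with $t=x-k$ and $U_k(0)=1$. Let $\Pi_k\subset GL_R(\bC)$
be the monodromy group at $k$.

\begin{definition}\label{adm}
Let $C,K\geq1$ be integers. A {\it $(C,K)$-admissible system} consists of
such a matrix $A$ and, for all large $p$, a solution $f_p\in\bF_p(x)^R$ of
$y'=Ay$, subject to the following conditions.

1) $A=B/Q$, where $Q\in\bZ[x]$ and $B\in\mathfrak{gl}_R(\bZ[x])$ have degree
at most $C$, and $Q(k)\neq0$ for $k=1,\dots,K$.

2) For $1\leq k\leq K$ and $N\geq1$, the coefficients of $t^0,\dots,t^{N-1}$
in $U_k$ can be written over a common denominator, with that denominator and
all numerators at most $\exp(CN\sqrt K)$ in absolute value.

3) For some integer $0\leq j\leq C$, the vector $Q^{jp}f_p$ is polynomial of
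degree at most $Cp$.
\end{definition}

Condition 2 is a uniform version of the $G$-function property. For a set
$\cB$ of pairs $(k,p)$ with $1\leq k\leq K$ we put
$$
d_K(\cB)=\limsup_{Y\to\infty}\frac{\#\{(k,p)\in\cB:\ p\leq Y\}}{K\,\pi(Y)}.
$$

\subsection{The Chebotarev inequality}

\begin{definition}
A subspace $H\subset\bQ^R$ of dimension $s$ is {\it semistable at $k$} if
$$\dim(W\cap H_{\bC})\leq\frac sR\dim W$$
for every $\Pi_k$-stable subspace $W\subset\bC^R$.
\end{definition}

If the monodromy is irreducible then every subspace is semistable.

\begin{theorem}\label{ineq}
Given $R$, $C$ and $\e>0$, there is $K_0$ with the following property. Let
$K\geq K_0$, let $(A,(f_p))$ be a $(C,K)$-admissible system of rank $R$, and
for $k=1,\dots,K$ let $H_k\subset\bQ^R$ be a subspace of dimension $s$ that
is semistable at $k$. Then
$$d_K\{(k,p):\ 0\neq f_p(k)\in H_k \text{ mod } p\}\leq\frac sR+\e.$$
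\end{theorem}

\begin{remark}
Nothing is assumed about the heights of the $H_k$ or about their dependence
on $k$. Semistability cannot be omitted: take $A=0$, $f_p=(1,x^p)$, and
$H_k$ spanned by $(1,k)$.
\end{remark}

\subsection{The Chebotarev theorem}
Let $G\subset GL_R$ be a connected algebraic group over $\bQ$ and let
$Z\subset\bA^R$ be a closed subset defined over $\bQ$. We denote by
$Z_\infty=\bigcap_{\sigma\in G(\overline{\bQ})}\sigma Z$ the largest
$G$-stable subset of $Z$.

\begin{theorem}\label{cheb}
Given $G$, $Z$, $C$ and $\e>0$, there is $K_0$ with the following property.
Let $K\geq K_0$ and let $(A,(f_p))$ be a $(C,K)$-admissible system such that
$A\in\mathrm{Lie}(G)\otimes\bQ(x)$ and the monodromy is Zariski dense in
$G$. Then
$$d_K\{(k,p):\ f_p(k)\in Z\setminus Z_\infty\text{ mod } p\}\leq\e.$$
\end{theorem}

\section{Proofs of the main results}

\subsection{The Chebotarev inequality}
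We keep the notation of Theorem \ref{ineq}. Let $\cB$ be the set of pairs in
its statement and put $\theta=s/R$. We may assume $s\geq1$ and
$\theta+\e<1$. Since $Q^{jp}$ has derivative zero modulo $p$, we may also
assume that $f_p$ is polynomial of degree at most $Cp$. Set
$$
m=\lfloor\sqrt{\log K}\rfloor,\qquad K'=K-m(C^2+1),\qquad
\gamma=\exp\left(-\frac{\e^2}{8R^2}\right).
$$
We have $\theta^m\geq R^{-m}=K^{-o(1)}$. So there is $K_0\geq3$, depending
only on $R,C,\e$, such that for $K\geq K_0$
\begin{equation}\label{large}
\begin{gathered}
\gamma^m\leq\tfrac12,\qquad K-K'\leq\tfrac{\e}{4}K,\qquad
Cm\sqrt K\leq\theta^mK',\\
(14mC+4\log K+1)\,\gamma^{m/2}\leq\tfrac{\e}{4}.
\end{gathered}
\end{equation}
From now on $K$, the system and the $H_k$ are fixed.

Choose integers $0\leq k_1,\dots,k_m\leq m(C^2+1)$ such that the polynomials
$Q(x+k_i)$ have no common zeros in pairs. This is possible because each
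choice excludes at most $C^2$ values for the later ones. Let
$y'=\mathbf Ay$ be the tensor product of the $m$ systems $y'=A(x+k_i)y$. It
has rank $R^m$ and denominator $\mathbf Q=\prod_iQ(x+k_i)$. For
$1\leq k\leq K'$ put
$$\mathbf U_k=\bigotimes_iU_{k+k_i},\qquad \mathbf H_k=\bigotimes_iH_{k+k_i}.$$
In the next two proofs we extend scalars to $\bC$.

\begin{lemma}\label{tensor}
If $W\subset(\bC^R)^{\otimes m}$ is stable under the monodromy of
$\mathbf A$ at $k$, then $\dim(W\cap\mathbf H_k)\leq\theta^m\dim W$.
\end{lemma}

{\it Proof}. The monodromy of the $i$-th factor is generated by simple loops
around the zeros of $Q(x+k_i)$. These loops can be chosen to avoid the other
zeros of $\mathbf Q$, and they act trivially on the other factors. So $W$ is
stable under each $\Pi_{k+k_i}$ acting on its own factor.

Suppose $H$ is semistable for a group $\Pi$, the space $L$ has trivial
action, and $W'\subset\bC^R\otimes L$ is $\Pi$-stable. Filter by a complete
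flag of $L$. Each graded piece $\mathrm{gr}_jW'$ is a stable subspace of
$\bC^R$, and
$\mathrm{gr}_j(W'\cap(H\otimes L))\subset\mathrm{gr}_jW'\cap H$. Hence
$\dim(W'\cap(H\otimes L))\leq\theta\dim W'$.

Now let $W_i$ be the intersection of $W$ with
$H_{k+k_1}\otimes\dots\otimes H_{k+k_i}\otimes(\bC^R)^{\otimes(m-i)}$. For
$i<m$ it is stable under $\Pi_{k+k_{i+1}}$, so
$\dim W_{i+1}\leq\theta\dim W_i$. \qed

\medskip

For a large integer $N$ put
$$D=\lceil2\theta^mK'N\rceil,\qquad \rho=K'Ns^m,$$
so that $R^mD\leq3\rho$ and $N\leq D$. Let $P$ run through the row vectors
of $R^m$ polynomials of degree less than $D$. Consider the $\rho$ linear
forms
\begin{equation}\label{forms}
P\mapsto\text{coefficient of }t^l\text{ in }P(k+t)\,\mathbf U_k(t)\,v.
\end{equation}
Here $1\leq k\leq K'$, $0\leq l<N$, and $v$ runs through the tensor product
of fixed $\bZ$-bases of the lattices $H_{k+k_i}\cap\bZ^R$. Let $\mathbf M$
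be the matrix whose rows are these forms, written in the monomial basis.

\begin{lemma}\label{interp}
For large $N$ the matrix $\mathbf M$ has rank $\rho$.
\end{lemma}

{\it Proof}. A relation among the rows gives vectors
$v_{kl}\in\mathbf H_k$, not all zero, such that
$$
\sum_k\mathrm{Res}_{x=k}\Big(P\,\mathbf U_k\sum_{l<N}v_{kl}\,t^{-l-1}\Big)=0
\quad\text{for all }P.
$$
Let $\psi\in\bC(x)^{R^m}$ be the sum over $k$ of the principal parts of
$\mathbf U_k\sum_lv_{kl}t^{-l-1}$. Then $\psi\neq0$, and the relation says
that $\psi=O(x^{-D-1})$ at infinity.

Put $\mathbf D=d/dx-\mathbf A$. Let $\mathcal W$ be the $\bC(x)$-span of all
the $\mathbf D^j\psi$ and let $r\leq R^m$ be its dimension. Then
$$\Omega=\psi\wedge\mathbf D\psi\wedge\dots\wedge\mathbf D^{r-1}\psi\neq0.$$
We count the zeros and poles of a non-zero coordinate of $\Omega$.

Fix $k$. The span of $\mathbf U_k^{-1}\mathcal W$ over the field of
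meromorphic germs at $k$ is stable under $d/dt$. Its reduced echelon basis
is therefore constant, and spans a subspace $W\subset\bC^{R^m}$ of dimension
$r$. Analytic continuation does not change $\mathcal W$, so $W$ is stable
under monodromy. The germ $\mathbf U_k^{-1}\psi$ takes values in $W$ and has
principal part $\sum_lv_{kl}t^{-l-1}$. Thus $v_{kl}\in W\cap\mathbf H_k$.

Use a basis of $W$ that extends a basis of $W\cap\mathbf H_k$. By Lemma
\ref{tensor}, at most $\theta^mr$ coordinates of $\mathbf U_k^{-1}\psi$ have
a pole. Since $\mathbf U_k^{-1}\mathbf D^j\psi=(d/dt)^j(\mathbf
U_k^{-1}\psi)$, the pole of $\Omega$ at $k$ has order at most
$\theta^mr(N+r)$.

At the other finite points $\mathbf Q^j\mathbf D^j\psi$ is regular, and
hence so is $\mathbf Q^{r^2}\Omega$. At infinity each application of
$\mathbf D$ raises the degree by at most $C$, so $\Omega=O(x^{-rD+Cr^2})$. A
non-zero rational function has as many zeros as poles. Therefore
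$$rD-Cr^2\leq mCr^2+K'\theta^mr(N+r).$$
This gives $D\leq\theta^mK'N+O(1)$, which is false for large $N$. \qed

\medskip

Let $p>N$, with $N$ so large that $f_p$ is defined and $p$ divides none of
$Q(1),\dots,Q(K)$. The recursion for Taylor coefficients shows that
$\mathbf M$ is $p$-integral and that
\begin{equation}\label{taylor}
f_p(k+t)\equiv U_k(t)f_p(k)\quad\text{mod }(p,t^N),\qquad 1\leq k\leq K.
\end{equation}
For $k\leq K'$ let $I(k,p)=\{i:(k+k_i,p)\in\cB\}$. Call $k$ {\it rich} for
$p$ if $|I(k,p)|\geq(\theta+\e/2)m$, and let $r_p$ be the number of rich
$k$.

\begin{lemma}\label{drop}
The rank of $\mathbf M$ modulo $p$ satisfies
$$
\rho-\mathrm{rank}_{\bF_p}\mathbf M\ \geq\
\rho\left(\frac{r_p}{2K}-3\gamma^m\Big(1+\frac{mCp}{D}\Big)\right).
$$
\end{lemma}

{\it Proof}. We may assume $r_p>0$, so that $f_p\neq0$. Put
$\tau=1/R+\e/(4s)$. For each $i$, complete $f_p(x+k_i)$ to a basis of
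$\bF_p(x)^R$ by standard basis vectors. In the tensor product of these
bases, consider the vectors that have the factor $f_p(x+k_i)$ for at least
$\tau m$ indices $i$. Let $E$ be their $\bF_p(x)$-span. It contains every
pure tensor with that property. Hoeffding's inequality for the binomial law
gives
$$\dim E=R^m\,\mathrm{Prob}\big(\mathrm{Bin}(m,1/R)\geq\tau m\big)\leq\gamma^mR^m.$$
The chosen basis vectors of $E$ are polynomial of degree at most $mCp$. So
the $P$ over $\bF_p$ that annihilate $E$ form a subspace $\mathcal P$ of
codimension at most $\gamma^mR^m(D+mCp)$.

Let $k$ be rich. For each $i$ choose a basis of $H_{k+k_i}$ mod $p$, which
contains $f_p(k+k_i)$ when $i\in I(k,p)$. Using these bases in \eqref{forms}
amounts to an invertible row operation modulo $p$. Call a tensor basis
vector $v$ {\it special} if it has the factor $f_p(k+k_i)$ for at least
$\tau m$ indices $i\in I(k,p)$. For a random $v$ the number of such indices
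has law $\mathrm{Bin}(|I(k,p)|,1/s)$, whose mean is at least
$\tau m+\e m/(4s)$. By Hoeffding's inequality again, at least
$(1-\gamma^m)s^m\geq s^m/2$ of the $v$ are special.

If $v$ is special then, by \eqref{taylor}, $\mathbf U_kv$ is congruent
modulo $t^N$ to a polynomial vector in $E$. So the $N$ forms \eqref{forms}
attached to $(k,v)$ vanish on $\mathcal P$. We have found at least
$r_pNs^m/2$ rows whose span has dimension at most $\gamma^mR^m(D+mCp)$. The
Lemma follows, since $Ns^m\geq\rho/K$ and $R^mD\leq3\rho$. \qed

\medskip

{\it Proof of Theorem \ref{ineq}}.
Let $Y\to\infty$ and take $N=\lfloor\gamma^{m/2}Y/(2\theta^mK')\rfloor$, so
that $D\sim\gamma^{m/2}Y$. Multiply each row of $\mathbf M$ by the product
of the $m$ denominators that Condition 2 of Definition \ref{adm} provides
for it. The entries become integers, of absolute value at most
$$\exp\big(D\log(K+1)+CmN\sqrt K+O(\log N)\big).$$
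By Lemma \ref{interp} the new matrix has a non-zero minor $\Delta$ of order
$\rho$. By \eqref{large} we have $CmN\sqrt K\leq D/2$. So, for large $Y$,
$$\log|\Delta|\leq2\rho D\log K.$$

For $p>N$ the exponent of $p$ in $\Delta$ is at least
$\rho-\mathrm{rank}_{\bF_p}\mathbf M$. For $p\leq Y$ the term
$3\gamma^m(1+mCp/D)$ in Lemma \ref{drop} is at most $7mC\gamma^{m/2}$. Hence
$$
\sum_{N<p\leq Y}\Big(\frac{r_p}{2K}-7mC\gamma^{m/2}\Big)\log p\leq2D\log K.
$$
For $p\leq N$ we use $r_p\leq K$ and $N\leq D$. The prime number theorem and
\eqref{large} then give
$$
\sum_{p\leq Y}\frac{r_p}{K}\log p
\leq(14mC+4\log K+1+o(1))\,\gamma^{m/2}Y\leq\Big(\frac{\e}{4}+o(1)\Big)Y.
$$
So the mean of $r_p/K$ over $p\leq Y$ is at most $\e/4+o(1)$.

Finally let $\beta_p$ be the number of $k\leq K$ with $(k,p)\in\cB$. Then
$$
m\big(\beta_p-(K-K')\big)\leq\sum_{k\leq K'}|I(k,p)|\leq
mr_p+(\theta+\e/2)mK.
$$
Thus $\beta_p\leq r_p+(\theta+3\e/4)K$, and $d_K(\cB)\leq\theta+\e$. \qed

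\subsection{The Chebotarev theorem}
We begin with a remark on changing the representation. Assume
$A\in\mathrm{Lie}(G)\otimes\bQ(x)$, so that $U_k\in G(\bQ[[t]])$. Let
$\cC\subset\bA^R$ be a $G$-stable closed subset over $\bQ$, and let
$\cF\subset\bQ[\cC]$ be a $G$-stable subspace of finite dimension. The
evaluation map $\mathrm{ev}:\cC\to\cF^*$ is equivariant for a representation
$\varrho$ of $G$ whose entries are polynomials in the matrix entries. The
system with matrix $d\varrho(A)$ has fundamental matrices $\varrho(U_k)$ and
monodromy groups $\varrho(\Pi_k)$.

For large $p$, define $f_p^{\cF}$ to be $\mathrm{ev}(f_p)$ if
$f_p\in\cC(\bF_p(x))$, and $0$ otherwise. By the chain rule it solves the
new system. Since $\varrho$ and $\mathrm{ev}$ are fixed polynomial maps,
$(d\varrho(A),(f_p^{\cF}))$ is $(C',K)$-admissible, with $C'$ depending only
on $C,G,\cC,\cF$.

\medskip

{\it Proof of Theorem \ref{cheb}}.
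For each $G$-stable closed subset $\cC\subset\bA^R$ over $\bQ$ we prove, for
all $\e>0$, the assertion of the theorem with $(\cC\cap Z)\setminus
Z_\infty$ in place of $Z\setminus Z_\infty$. We use Noetherian induction on
$\cC$. As $G$ is connected, the irreducible components of $\cC$ over $\bQ$
are $G$-stable, so we may assume that $\cC$ is irreducible over $\bQ$. If
$\cC\subset Z$ then $\cC\subset Z_\infty$ and there is nothing to prove. So
assume $\dim(\cC\cap Z)<\dim\cC$.

{\it Step 1. Primes for which $f_p$ does not lie in $\cC$.}
Apply the remark above to $\bA^R$ and to a finite dimensional $G$-stable
space of generators of the ideal of $\cC$. The values of these generators at
$f_p$ form a non-zero solution of a linear system, with numerator of degree
at most $C'p$. If $f_p(k)\in\cC$ mod $p$, this solution vanishes at $k$. By
the Taylor recursion it then vanishes there to order at least $p$. So for
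each large $p$ there are at most $C'$ such $k$, and these pairs contribute
at most $C'/K$ to $d_K$.

{\it Step 2. A semistable subspace.}
Let $\cF_d\subset\bC[\cC]$ be the image of the polynomials of degree at most
$d$, and let $\mathrm{res}$ denote restriction to $\cC\cap Z$. Comparing
Hilbert polynomials, we can fix $d$ with
$\dim\mathrm{res}(\cF_d)\leq\frac{\e}{4}\dim\cF_d$. Let $\lambda\leq\e/4$ be
the least value of $\dim\mathrm{res}(\cF)/\dim\cF$ over the non-zero
$G$-stable subspaces $\cF\subset\cF_d$. On $G$-stable subspaces the function
$$\chi(\cF)=\dim\mathrm{res}(\cF)-\lambda\dim\cF$$
is non-negative and satisfies
$\chi(\cF'+\cF'')+\chi(\cF'\cap\cF'')\leq\chi(\cF')+\chi(\cF'')$. So there
is a largest $G$-stable $\cF$ with $\chi(\cF)=0$. It is non-zero and
invariant under $\mathrm{Aut}(\bC)$, hence defined over $\bQ$.

Let $H\subset\cF^*$ be the annihilator of $\cF\cap\ker(\mathrm{res})$. Then
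$\dim H=\lambda\dim\cF$. A $G$-stable subspace $W\subset\cF^*$ is the
annihilator of a $G$-stable subspace $\cF'\subset\cF$, and
$$
\dim(W\cap H)=\dim\mathrm{res}(\cF)-\dim\mathrm{res}(\cF')
\leq\lambda(\dim\cF-\dim\cF')=\lambda\dim W.
$$
Since the monodromy is dense in $G$, the subspace $H$ is semistable at every
$k$.

{\it Step 3. Conclusion.}
The common zeros of $\cF$ form a $G$-stable closed subset
$\cC'\subsetneq\cC$ over $\bQ$. Let $p$ be large, let
$f_p\in\cC(\bF_p(x))$, and suppose $f_p(k)\in(\cC\cap Z)\setminus\cC'$ mod
$p$. Then $0\neq f_p^{\cF}(k)\in H$ mod $p$. By Theorem \ref{ineq} these
pairs contribute at most $\e/2$ for large $K$. The pairs with
$f_p(k)\in(\cC'\cap Z)\setminus Z_\infty$ contribute at most $\e/4$ by
induction, and those of Step 1 contribute at most $\e/4$. All the thresholds
for $K$ depend only on $G,Z,\cC,C,\e$. \qed

\subsection{Frobenius matrices along lines}
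We return to the setting of Theorem \ref{main}. Fix $b\in\bZ^n$ with all
$b_i\neq0$, such that the homogeneous part of $T$ of top degree does not
vanish at $b$. Put $\partial=\sum b_i\,\partial/\partial z_i$, and define
$A\in\mathfrak{sp}_{2g}(\bZ[z,1/T])$ by
$\nabla_\partial v_j=-\sum_iA_{ij}v_i$. Replacing $T$ by a power, we may
assume that $TA$ is polynomial.

By Griffiths transversality, $A_{ij}=0$ if $w_i<w_j-1$. Let $\kappa$ be the
matrix with $\kappa_{ij}=-A_{ij}$ if $w_i=w_j-1$, and $\kappa_{ij}=0$
otherwise. Then $\kappa\in\mathfrak{sp}_{2g}$ and $\kappa^{w+1}=0$.

We need the following case of a theorem of Kedlaya and Tuitman
\cite[Theorem 2.1]{KT}. Consider a connection on an open subset of
${\mathbb P}^1$ over an unramified extension of $\bQ_p$, with $p>2w+1$.
Assume that it has an overconvergent Frobenius structure for $x\mapsto x^p$,
with matrix $\Psi$, and that the connection matrix, $\Psi$ and
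$p^w\Psi^{-1}$ are integral. Let $\zeta$ be an unramified point of the
complement, alone in its residue disc. Assume that the pole at $\zeta$ is at
most simple, with exponents in $\bZ_{(p)}\cap[-\lambda,\lambda]$. Then
$\Psi$ modulo $p^{w+1}$ has a pole of order at most $(p+1)\lambda+wp$ at
$\zeta$.

\begin{lemma}\label{lines}
There are a constant $C$ and a non-zero multiple $\Theta\in\bZ[z]$ of $T$
such that the following hold for $a\in\bZ^n$ and $z(x)=a+xb$.

1) If $T(a)\neq0$, the first $N$ coefficients of the fundamental matrix of
$y'=A(z(x))y$ at $0$ have a common denominator and numerators bounded by
$(2+|a|)^{CN}$.

2) If $\Theta(a)\neq0$, the monodromy of this system is Zariski dense in
$Sp_{2g}$.

3) If $\Theta(a)\neq0$ and $p$ is large in terms of $a$, there is a matrix
$h\in Sp_{2g}(\bF_p[x,1/T(z(x))])$, with poles of order at most $Cp$ on
${\mathbb P}^1$, such that
\begin{equation}\label{ode}
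h'=A(z(x))\,h+x^{p-1}h\,\kappa(z(x^p)),
\end{equation}
and such that, for all integers $k$ with $p\nmid T(z(k))$,
\begin{equation}\label{fiber}
\Phi(z(k),p)=h(k)\exp\big(\d_pk\cdot\kappa(z(k))\big).
\end{equation}
\end{lemma}

{\it Proof}. 1) The fundamental matrix is $U(x)=\sum_lA_l(a)x^l/l!$, where
$A_0=1$ and $A_{l+1}=\partial A_l+A_lA$. By induction, $T^lA_l$ has entries
in $\bZ[z]$ of degree $O(l)$, with coefficients at most $l!\,e^{O(l)}$.

To bound the denominators, let $p$ be large. Allow $a$ to be any point with
coordinates in $W(\overline{\bF}_p)$ at which $T$ is a unit. The Frobenius
structure over $W(\overline{\bF}_p)[[x]]$, for $x\mapsto x^p$, has an
integral matrix $\Psi$ with $p^w\Psi^{-1}$ integral, and
$$U(x)=\Psi(x)\,U^\sigma(x^p)\,\Psi(0)^{-1},$$
where $\sigma$ is the Frobenius on coefficients. The coefficients of $U$ in
degrees less than $p$ are integral. By induction, $A_l(a)/l!$ has valuation
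at least $-w\lfloor\log_pl\rfloor$ for $l\geq1$. As this holds at all such
points $a$, it holds for the coefficients of $T^lA_l/l!$. At the finitely
many remaining primes we use $v_p(l!)\leq l$. So for $a\in\bZ^n$ a common
denominator is $\mathrm{lcm}(1,\dots,N)^w(cT(a))^N$, with $c$ a fixed
integer. This proves 1).

2) By the choice of $b$, projection along $b$ is finite on the hypersurface
$T=0$. By the Zariski--van Kampen theorem, for $a$ outside a hypersurface,
the fundamental group of the intersection of the line with $S(\bC)$ surjects
onto that of $S(\bC)$.

3) Now let $\Psi(x)$ be the Frobenius matrix of the family over the
$p$-adic completion of $\bZ[x,1/T(z(x))]$, for the lift $x\mapsto x^p$. It
satisfies
$$\Psi'=A(z(x))\,\Psi-px^{p-1}\,\Psi\,A(z(x^p)).$$
Put $\Lambda=\mathrm{diag}(p^{w_j})$. By Mazur's theorem, applied at the
Teichm\"uller points, $\Psi\Lambda^{-1}$ is integral. It is also symplectic.
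Let $h$ be its reduction. Since $-p\Lambda A\Lambda^{-1}\equiv\kappa$ mod
$p$, we get \eqref{ode}.

The lift $x\mapsto x^p+p\,\d_pk$ fixes the point $k$. So the value at $k$ of
its Frobenius matrix is the Frobenius of the fiber. By Taylor's formula for
a change of lift (see \cite[\S2]{KT}), that matrix is
$$\Psi(x)\sum_{l\geq0}\frac{(p\,\d_pk)^l}{l!}\,N_l(x^p),$$
where $N_l$ is the matrix of $\nabla_\partial^l$ on the line. The $(i,j)$
entry of $N_l$ vanishes if $w_i<w_j-l$, and the entries with $w_i=w_j-l$
form $\kappa^l$. So for large $p$ the matrix $p^l\Lambda N_l\Lambda^{-1}/l!$
is congruent modulo $p$ to $\kappa^l/l!$ if $l\leq w$, and to $0$ if $l>w$.
This gives \eqref{fiber}.

It remains to bound the poles. On the generic line, over
$\bQ(a_1,\dots,a_n)$, the connection has regular singularities and rational
exponents \cite{Katz}. So, over a finite extension of that field, for each
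zero $\zeta$ of $T(z(x))$ and for $\zeta=\infty$ there is a rational change
of basis $L_\zeta(x)$ after which the pole at $\zeta$ is at most simple. For
$a$ outside a hypersurface these data specialize, with bounded degrees and
the same exponents.

Fix such an $a$ and let $p$ be large. The Frobenius structure is
overconvergent, because the family is smooth, proper and lifted
\cite[Th\'eor\`eme 5]{Berthelot}. The matrices $L_\zeta^{\pm1}$ are integral
at the primes above $p$. Their poles and the points $\zeta$ are unramified,
and distinct ones remain distinct modulo $p$. By the theorem of Kedlaya and
Tuitman,
$$L_\zeta^{-1}\,\Psi\,L_\zeta^\sigma(x^p)\quad\text{mod }p^{w+1}$$
has a pole of order $O(p)$ at $\zeta$. For an integral polynomial $u$, the
polynomial $u^\sigma(x^p)$ divides $u(x)^{p(w+1)}$ modulo $p^{w+1}$. So
undoing the change of basis adds only $O(p)$ to the order of the pole. The
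implied constants do not depend on $a$. Since $\Psi$ modulo $p^{w+1}$
determines $h$, the Lemma is proved. \qed

\subsection{Equidistribution}\

\medskip

{\it Proof of Theorem \ref{main}}.
Put $\cV=\bA^n\times\bA^n\times Sp_{2g}$. Let the $F_p$ have degree at most
$C_0$ and not vanish identically on $\cV$ modulo $p$. Let $\cE$ be the set
of $(a,p)$ with $F_p(a,\d_pa,\Phi(a,p))=0$, and fix $\e>0$.

\medskip

{\it Step 1. Eliminating the coefficients of $F_p$.}
For large $p$, $z_0\in\bF_p^n$ and $s\in\bF_p$, define a polynomial in
$(c,e,h)\in\cV$ by
\begin{equation}\label{tilde}
\widetilde F(c,e,h)=T(z_0+c)^{wC_0}\,
F_p\big(z_0+c,\ e+sb,\ h\exp(s\kappa(z_0+c))\big).
\end{equation}
The substitution is a birational automorphism of $\cV$ modulo $p$, so
$\widetilde F$ does not vanish identically there. Its degree is at most a
constant $C_1$, independent of $p,z_0,s$.

Let $\mu_1,\dots,\mu_\nu$ be monomials that form a basis over $\bQ$ of the
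functions on $\cV$ of degree at most $C_1$. Then $\widetilde F$ is a
non-trivial linear combination of the $\mu_i$ on $\cV$ modulo $p$. Fix an
integer $M\geq\nu/\e$ with $M\geq\nu$. Choose $c_1,\dots,c_M\in\bZ^n$ such
that:

(a) For every $J\subset\{1,\dots,M\}$ with $|J|=\nu$, the polynomial
$$D_J=\det\big(\mu_i(c_j,e_j,h_j)\big)_{i\leq\nu,\ j\in J}$$
in the variables $(e_j,h_j)$ is not identically zero on
$(\bA^n\times Sp_{2g})^M$.

(b) The polynomials $T(z+c_j)$ are pairwise coprime in $\bQ[z]$.

(c) For each $i$ the coordinates $c_{1i},\dots,c_{Mi}$ are distinct.

Each condition holds on a dense open set of tuples $(c_j)$. For (a) this is
because the $\mu_i$ are linearly independent on $\cV$.

\medskip

{\it Step 2. A differential system.}
For $a\in\bZ^n$ write $z_j(x)=a+c_j+xb$, with coordinates $z_{ji}(x)$.
Consider the following linear system. Its unknowns are $2g\times2g$ matrices
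$u_{jl}$ and scalars $e_{ji},\eta_{ji},\eta_0$, where $1\leq j\leq M$,
$0\leq l\leq w$, $1\leq i\leq n$, and we set $u_{j,w+1}=0$:
\begin{equation}\label{system}
\begin{aligned}
u_{jl}'&=A(z_j(x))\,u_{jl}+\frac{u_{j,l+1}}{x},\\
e_{ji}'&=\frac{b_i\,\eta_0}{x}-\frac{b_i\,\eta_{ji}}{z_{ji}(x)},
\qquad\eta_{ji}'=\eta_0'=0.
\end{aligned}
\end{equation}
Its matrix lies in $\mathrm{Lie}(G)\otimes\bQ(x)$, where $G$ is the image of
$Sp_{2g}^M\times{\mathbb G}_a^{Mn}\times{\mathbb G}_a$ under the following
commuting actions. The $j$-th copy of $Sp_{2g}$ multiplies the $u_{jl}$ on
the left. The copy of ${\mathbb G}_a$ indexed by $(j,i)$ adds multiples of
$\eta_{ji}$ to $e_{ji}$. The last factor is the flow of the nilpotent linear
vector field $\dot u_{jl}=u_{j,l+1}$, $\dot e_{ji}=b_i\eta_0$. The group $G$
is connected and does not depend on $a$.

Let $X$ be large and put $K=\lceil(\log X)^2\rceil$. Call $a$ with
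$|a|\leq X$ {\it good} if all of the following hold:

(i) $\Theta(a+c_j)\neq0$ for all $j$;

(ii) the polynomials $T(z_j(x))$ are pairwise coprime in $\bQ[x]$;

(iii) the zeros of $x$ and of the $z_{ji}(x)$ are all distinct;

(iv) $Q(x)=x\prod_{j,i}z_{ji}(x)\prod_jT(z_j(x))$ has no zero in
$\{1,\dots,K\}$.

By (b) and (c), the other $a$ lie on $O(K)$ hypersurfaces of bounded degree.
So their number is $O(KX^{n-1})=o(X^n)$.

Let $a$ be good. By Lemma \ref{lines}, 2), condition (ii), and the argument
with loops in Lemma \ref{tensor}, the monodromy of \eqref{system} has dense
image in $Sp_{2g}^M$. By (iii) it has dense image in the vector group. The
group $Sp_{2g}^M$ is perfect, so it is the derived group of the Zariski
closure of the monodromy. Hence the monodromy is dense in $G$.

For large $p$ let $h_j$ be the matrix given by Lemma \ref{lines} for the
line $z_j(x)$. By \eqref{ode}, the following formulae define a solution
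$f_p$ of \eqref{system} modulo $p$:
$$
\begin{gathered}
u_{jl}=h_j\cdot\big(x^p\kappa(z_j(x^p))\big)^l,\qquad
e_{ji}=\frac{z_{ji}(x^p)-z_{ji}(x)^p}{p},\\
\eta_{ji}=z_{ji}(x)^p,\qquad\eta_0=x^p.
\end{gathered}
$$
Its poles lie at the zeros of $Q$ and at infinity, and have order $O(p)$.

The entries of the fundamental matrix of \eqref{system} at $k$ are fixed
polynomials in $\log(1+t/k)$, the $\log(1+b_it/z_{ji}(k))$, and the entries
of the matrices of Lemma \ref{lines}, 1) at the points $z_j(k)$. So its
first $N$ coefficients have a common denominator and numerators of size
$X^{O(N)}=\exp(O(N\sqrt K))$. Thus \eqref{system}, together with the $f_p$,
is $(C,K)$-admissible for a constant $C$ that does not depend on $X$ or $a$.

\medskip

{\it Step 3. Applying Theorem \ref{cheb}.}
Let $Z$ be the zero set of $\prod_JD_J$, where $u_{j0}$ is substituted for
$h_j$. Let $O$ be the locus where all $u_{j0}$ lie in $Sp_{2g}$ and all
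$\eta_{ji}$ are non-zero. In the coordinates $(e_j,u_{j0})_j$, the $G$-orbit
of any point of $O$ projects onto $(\bA^n\times Sp_{2g})^M$. This variety is
irreducible, so by (a) the orbit is not contained in $Z$. Therefore $O\cap
Z_\infty=\emptyset$. For good $a$, large $p$ and $1\leq k\leq K$ we have
$f_p(k)\in O$ mod $p$, and so $f_p(k)\notin Z_\infty$ mod $p$.

Put $z_0=a+kb$ and $s=\d_pk$. The formula for $e_{ji}$ and \eqref{fiber}
give, modulo $p$,
$$
\d_p(z_0+c_j)=e_j(k)+sb,\qquad
\Phi(z_0+c_j,p)=u_{j0}(k)\exp(s\kappa(z_0+c_j)).
$$
So if $(z_0+c_j,p)\in\cE$, then the polynomial \eqref{tilde} vanishes at
$(c_j,e_j(k),u_{j0}(k))$. This polynomial does not depend on $j$. If it
vanishes for all $j$ in a set $J$ of size $\nu$, then $D_J$ vanishes at
$f_p(k)$, and hence $f_p(k)\in Z\setminus Z_\infty$ mod $p$.

For large $X$, Theorem \ref{cheb} bounds by $\e$ the value of $d_K$ on the
set of such pairs $(k,p)$. For all other pairs with $p$ large, fewer than
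$\nu\leq\e M$ indices $j$ have $(z_0+c_j,p)\in\cE$. So for every good $a$
$$
\limsup_{Y\to\infty}
\frac{\#\{(j,k,p):\ p\leq Y,\ (a+c_j+kb,p)\in\cE\}}{MK\,\pi(Y)}\leq2\e.
$$
Now average over $|a|\leq X$. Only $o(X^n)$ of the $a$ are not good. Each
translation by $c_j+kb$ has size $O(K)$, so it changes the box by $o(X^n)$
points. The upper limit over $Y$ in the definition of a negligible set is
therefore at most $2\e+o(1)$ as $X\to\infty$. Since $\e$ was arbitrary,
$\cE$ is negligible. \qed

\section{Appendix: Classical counterparts}

\subsection{Jets}
The jet of a smooth function at a point can be prescribed freely. This is
why a general Riemannian metric has general curvature at a given point. The
same is true in arithmetic for a fixed prime, because
$a\mapsto(a,\d_pa)$ is a bijection from $\bZ/p^2$ to $\bF_p^2$. But the
integers $|a|\leq X$ occupy almost none of these residue classes when $p$ is
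much larger than $X$. Corollary \ref{ade} says that no polynomial of bounded
degree can detect the difference, for most $p$.

\subsection{Finite Galois groups}
Let a finite group $\Gamma$ act unitarily and irreducibly on $\bC^R$. Let
$v$ be a unit vector, and let $\mathrm{pr}$ be the orthogonal projection
onto a subspace $H$ of dimension $s$. By Schur's lemma the mean of
$\|\mathrm{pr}(\sigma v)\|^2$ over $\sigma\in\Gamma$ is $s/R$. Hence
$\sigma v\in H$ for at most a proportion $s/R$ of the $\sigma$. If $\Gamma$
is the Galois group of a number field, Chebotarev's theorem turns this into
a bound for Frobenius elements. Theorem \ref{ineq} gives the same bound with
$\Gamma$ replaced by a monodromy group, and with the Frobenius translates of
$v$ replaced by the values $f_p(k)$.

\end{document}
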